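\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\sEnd}{\mathit{End}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\ov}{\overline}
\newcommand{\ox}{\otimes}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{eg}[thm]{Example}
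\numberwithin{equation}{thm}

\begin{document}

\title{The Torelli Theorem for an Integral Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Torelli's theorem for complete integral curves with arbitrary
singularities, in any characteristic. Namely, such a curve is determined
by its compactified Jacobian, taken with the theta divisor and the action
of the generalized Jacobian. Moreover, every isomorphism of these data
acts on the generalized Jacobians, up to sign, as an isomorphism of the
curves does. We also show that, in characteristic zero, the invertible
sheaves alone determine a non-Gorenstein curve, unless it is rational and
nearly normal. For rational nearly normal curves, even the limits of
invertible sheaves may not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, and a complete integral curve $C$
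over $k$ of arithmetic genus $g$. The generalized Jacobian $J$ of $C$ acts
on the compactified Jacobian $X$, which parametrizes the torsion-free
sheaves of rank 1 and Euler characteristic 0; see \cite{AK}. Those with a
nonzero section form the theta divisor $\Theta\subset X$, which is Cartier
and ample \cite{So}. The Torelli problem asks whether the triple
$(J,X,\Theta)$ determines $C$. We prove that it always does.

For a smooth $C$, the answer is Torelli's theorem. Its strong form says
that an isomorphism of polarized Jacobians comes, up to sign, from an
isomorphism of the curves \cite[Thm.\,12.1]{Mi}. In 1978, Jambois \cite{J}
extended Andreotti's proof \cite{An} to irreducible complex curves with
planar singularities, using the generalized Jacobian; he did not establish
the hyperelliptic case (see \cite[\S1.1]{APP}).

Alexeev \cite{Al} used the triple $(J,X,\Theta)$ to extend the Torelli map
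to stable curves. Caporaso and Viviani \cite[Thm.\,2.1.7]{CV} found the
fibers of this map. In particular, they proved it injective on irreducible
nodal curves; they credit Namikawa with the corresponding fact for the
toroidal Torelli map. Recently, Abreu, Pacini, and Pagani \cite{APP} gave a
functorial reconstruction for nodal curves in characteristic zero. All
these singularities are planar, and so Gorenstein. We know of no earlier
Torelli theorem that covers non-Gorenstein curves.

Our main result is Theorem~\ref{thMain}. Given two complete integral
curves $C_1$ and $C_2$, suppose there are an isomorphism of algebraic
groups $\varphi\colon J_1\to J_2$ and a $\varphi$-equivariant bijection
$X_1(k)\to X_2(k)$ that carries $\Theta_1$ onto $\Theta_2$. Then there are
an isomorphism $f\colon C_1\to C_2$ and a sign $\varepsilon$ such that
$$\varphi(f^*\cL)=\cL^{\varepsilon}\quad\text{for all }\cL\in J_2.$$
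Nothing is assumed about the singularities, the genus, hyperellipticity, or
the characteristic. The action of $J$ is part of the data, as it is in
\cite{Al}, \cite{CV}, and \cite{APP}; but the scheme structure of $X$ plays
no role.

When $C$ has a nonplanar point, $X$ is reducible \cite{Re}, \cite{KK}, and
the extra components can be indispensable. Indeed, glue $n\ge4$ points of
$\PP^1$ transversally into one. The resulting curves have $n-3$ moduli,
yet Example~\ref{egFold} shows that neither the invertible sheaves nor
their limits detect these moduli. These curves are rational and
\emph{nearly normal} in the sense of Kleiman and Martins \cite{KM}: they
have just one singular point, and its maximal ideal is the conductor.
Theorem~\ref{thInv} shows that, in characteristic zero, the invertible
sheaves do determine every non-Gorenstein curve that is not of this kind.

The proof of the main result goes by induction on $g$. The stabilizers in
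$J$ detect the partial normalizations of $C$; for nodal curves, the orbits
are used in a like manner in \cite{CV}. By induction, the Abel maps of $C_1$
and $C_2$ agree modulo a one-dimensional group $G$, so they differ by a map
$\gamma$ into $G$. Next, $\Theta$ is swept out by translates of the negative
of the Abel curve, as in Martens's proof \cite{Ma} for smooth curves. It
follows that $\gamma$, if nonconstant, is the map defined by a pencil of
sections of each sheaf in a large family. Hopf's inequality, applied as in
Kempf's proof of Clifford's Theorem \cite[Lem.\,3.1]{KM}, then bounds the
degree of $\gamma$ by 2. Degree 2 accounts for the sign $\varepsilon$, and
degree 1 is impossible. The rational nearly normal curves need a separate
argument, which uses two noninvertible sheaves.

Section~\ref{scAbel} recovers a curve from its Abel map, and its partial
normalizations from the action of $J$. Section~\ref{scRul} bounds the
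dimension of the loci of special sheaves, and constructs the rulings of
$\Theta$. Section~\ref{scInd} carries out the inductive step in general.
Section~\ref{scNN} treats the nearly normal curves, and concludes the proof.
Section~\ref{scInv} examines what the invertible sheaves determine by
themselves.

\section{The Abel map}\label{scAbel}

A \emph{curve} is a complete integral curve over $k$, and a \emph{sheaf} on
it is a torsion-free coherent sheaf of rank 1, unless it is plainly a
quotient of finite length. Given a curve $C$, denote its arithmetic genus by
$g$, its smooth locus by $U$, and its dualizing sheaf by $\omega$. Let
$\nu\colon\ov C\to C$ be the normalization, and $\ov g$ the genus of
$\ov C$. Set $\cO:=\cO_C$ and $\ov\cO:=\nu_*\cO_{\ov C}$.

Given a sheaf $\cF$, set $\ov\cF:=\ov\cO\cF$; it is an invertible sheaf on
$\ov C$. Set $\cF^\vee:=\sHom(\cF,\omega)$. Recall that $\cF^{\vee\vee}=\cF$,
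that $h^i(\cF^\vee)=h^{1-i}(\cF)$, and that $\sEnd(\cF^\vee)=\sEnd(\cF)$.
Call $\cF$ \emph{faithful} if $\sEnd(\cF)=\cO$.

Set $J:=\Pic^0_C$. It is a smooth connected group of dimension $g$, with
tangent space $H^1(\cO)$; we write it multiplicatively. Let $X$ be the set
of isomorphism classes of sheaves $\cF$ with $\chi(\cF)=0$, and $\Theta$ the
subset where $h^0(\cF)>0$. For curves $C_1$ and $C_2$, we attach subscripts
to all these symbols.

\begin{dfn}\label{dfEq}
An \emph{equivalence} from $C_1$ to $C_2$ is a pair $(\varphi,\psi)$, where
$\varphi\colon J_1\to J_2$ is an isomorphism of algebraic groups and
$\psi\colon X_1\to X_2$ is a bijection, such that
$$\psi(\cF\ox\cL)=\psi(\cF)\ox\varphi(\cL)\quad\text{and}\quad
\psi(\Theta_1)=\Theta_2.$$
Its \emph{dual} is the equivalence given by $\cL\mapsto\varphi(\cL)^{-1}$
and $\cF\mapsto\psi(\cF)^\vee$.

Call an isomorphism $\varphi\colon J_1\to J_2$ \emph{geometric, with sign}
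$\varepsilon=\pm1$, if there is an isomorphism $f\colon C_1\to C_2$ such that
$\varphi(f^*\cL)=\cL^\varepsilon$ for all $\cL\in J_2$.
\end{dfn}

The next lemma amounts to Rosenlicht's description \cite{R} of linear
equivalence on a singular curve.

\begin{lem}\label{leAbel}
\textup{(1)} Given a dense open set $V\subset U$, the sheaves $\cO(p-q)$ with
$p,q\in V$ generate $J$.

\textup{(2)} Let $\varphi\colon J_1\to J_2$ be an isomorphism, and
$\varepsilon=\pm1$. Assume that a birational map identifies a dense open
subset $V$ of $U_1$ with one of $U_2$, and that
$$\varphi\bigl(\cO_1(p-q)\bigr)=\cO_2(p-q)^\varepsilon
\quad\text{for all }p,q\in V.$$
Then $\varphi$ is geometric, with sign $\varepsilon$.
\end{lem}
\begin{proof}
We may assume $V\ne C$. Let $R$ be the semilocal ring of the finite set
$C-V$. An invertible sheaf is free over $R$, so is of the form $\cO(D)$ with
$D$ supported on $V$. Thus (1) holds. Moreover, $\cO(D)$ is trivial iff $D$
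is the divisor of a unit of $R$.

In (2), form $R_1$ and $R_2$ in the common function field. The same
divisors of degree 0 on $V$ are trivial in $J_1$ as in $J_2$. Hence
$R_1^*=R_2^*$. Since $k$ is infinite, each element of $R_i$ is the sum of a
unit and a constant. Hence $R_1=R_2$. But the local rings of $C_i$ are those
of $V$ and the localizations of $R_i$. So the birational map is an
isomorphism, and (1) yields (2).
\end{proof}

Fix $p_0\in U$. The \emph{Abel map} $A\colon U\to J$ is given by
$A(p):=\cO(p-p_0)$. Its differential at $p$ is the connecting map
$H^0(\cO(p)/\cO)\to H^1(\cO)$, whose transpose evaluates $H^0(\omega)$ at $p$.

\begin{cor}\label{coAbel}
Assume $g\ge1$. If an isomorphism $\varphi\colon J_1\to J_2$ carries the
closure of $A_1(U_1)$ onto a translate of the closure of $A_2(U_2)$, then
$\varphi$ is geometric.
\end{cor}
\begin{proof}
As $C_i$ is not $\PP^1$, we have $h^0(\cO_i(p))=1$ for $p\in U_i$. So $A_i$
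is injective, and its differential vanishes nowhere. Hence $A_i$ is
birational onto its image. So $\varphi$ induces a birational map as in
Lemma~\ref{leAbel}(2).
\end{proof}

A \emph{partial normalization} of $C$ is a finite birational map $B\to C$,
with $B$ a curve. View $\cO_B$ as a subsheaf of $\ov\cO$; so, for $P\in C$,
the stalk $\cO_{B,P}$ is a semilocal ring. The map $J\to J_B$ is surjective
on tangent spaces; so it is smooth and surjective. Its kernel $K_B$ is
therefore reduced, of dimension $g-g_B$. The cohomology sequence of
$\cO^*\subset\cO_B^*$ yields
$$K_B(k)=\textstyle\prod_P\cO_{B,P}^*/\cO_P^*.$$
Here a unit $u\in\cO_{B,P}^*$ acts on a sheaf $\cF$ by replacing the stalk
$\cF_P$ with $u\cF_P$.

\begin{lem}\label{lePart}
\textup{(1)} The stabilizer of a sheaf $\cF$ is $K_B$ where
$B:=\Spec\sEnd(\cF)$. In particular, an equivalence preserves faithfulness.

\textup{(2)} Let $(\varphi,\psi)$ be an equivalence from $C_1$ to $C_2$, and
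$B$ a partial normalization of $C_1$. Then $C_2$ has a partial normalization
$B'$ with $\varphi(K_B)=K_{B'}$, and $(\varphi,\psi)$ induces an equivalence
from $B$ to $B'$.
\end{lem}
\begin{proof}
In (1), $\cF$ is an $\cO_B$-module, so $K_B$ fixes it. Conversely, if
$\cF\ox\cL\simeq\cF$, then $\cO_B\ox\cL=\sHom(\cF,\cF\ox\cL)\simeq\cO_B$; so
$\cL\in K_B$. Thus (1) holds.

The ring $\cO_{B,P}$ is spanned by its units. So, given two partial
normalizations of one curve, their groups are nested iff their structure
sheaves are. Hence, by (1), the sheaves fixed by $K_B$ are just the
$\cO_B$-modules. Moreover, an $\cO$-linear map between torsion-free
$\cO_B$-modules is $\cO_B$-linear. Thus $X_B$ is the fixed set of $K_B$ in
$X$, and $\Theta_B=X_B\cap\Theta$.

In (2), take an invertible sheaf on $B$ that lies in $X_B$. Its stabilizer
is $K_B$. So, by (1), the stabilizer $\varphi(K_B)$ of its image under
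$\psi$ is of the form $K_{B'}$. Then $\varphi$ descends to an isomorphism
$J_B\to J_{B'}$, and $\psi$ carries the fixed set $X_B$ onto $X_{B'}$.
\end{proof}

\section{Rulings of the theta divisor}\label{scRul}

Keep the notation of Section~\ref{scAbel}. The goal here is
Proposition~\ref{prRul}, which shows that, on nearly every free orbit,
$\Theta$ is swept out by translates of the curve $p\mapsto A(p)^{-1}$.

The first lemma is the tangent-space estimate familiar from the proof of
Martens's theorem \cite[Ch.\,IV, \S\S4--5]{ACGH}. Its second half is the
argument that Kempf used to prove Clifford's Inequality for torsion-free
sheaves; see \cite[Lem.\,3.1]{KM}.

\begin{lem}\label{leHopf}
Let $\cF$ be a sheaf, set $c:=\chi(\cF)$, and let $a\ge\max\{1,c+1\}$. Then
the closed set $\{\cL\in J\mid h^0(\cF\ox\cL)\ge a\}$ has codimension at
least $2a-c-1$.
\end{lem}
\begin{proof}
It suffices to bound, for each such $a$, the codimension of the locally
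closed set $Z$ where $h^0(\cF\ox\cL)=a$. Set $b:=a-c$; so $b\ge1$. Fix
$\cL\in Z$. Near $\cL$, the cohomology of the universal twist of $\cF$ is
computed by a $b\times a$ matrix that vanishes at $\cL$, and $Z$ is the
locus of zeros of its entries. The derivative of this matrix along
$v\in H^1(\cO)$ is cup product with $v$. So the differentials of the entries
span the image of the multiplication map
$$\mu\colon H^0(\cF\ox\cL)\ox\Hom(\cF\ox\cL,\,\omega)\to
H^0(\omega)=H^1(\cO)^*.$$
The decomposable tensors form a closed cone of dimension $a+b-1$. As $C$ is
integral, this cone meets the kernel of $\mu$ only at the origin. Hence
$\mu$ has rank at least $a+b-1=2a-c-1$.
\end{proof}

Given $\cF\in X$, set
$$\Theta(\cF):=\{\cL\in J\mid\cF\ox\cL\in\Theta\}.$$
This set is locally the zero locus of a determinant, and it is not $J$ by
Lemma~\ref{leHopf}. So it is either empty or of pure dimension $g-1$.

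\begin{dfn}
Following \cite[Def.\,2.15]{KM}, call $C$ \emph{nearly normal} if it has
just one singular point, and the maximal ideal of that point is an ideal of
$\ov\cO$. Call a sheaf $\cF$ on $C$ \emph{exceptional} if $C$ is rational and
nearly normal and $\cF$ is invertible.
\end{dfn}

\begin{prp}\label{prRul}
Assume $g\ge2$. Let $\cF\in X$ be faithful, and not exceptional. Then there
is a closed set $Z\subset J$, of codimension at least $2$, with this
property: given $\cL\in\Theta(\cF)-Z$, there is a $q\in U$ such that
$$\cF\ox\cL(q-p)\in\Theta\quad\text{for all }p\in U.$$
\end{prp}
\begin{proof}
Set $\cD:=\cF^\vee$ and $\ell:=\length(\ov\cD/\cD)$. Since $\chi(\cD)=0$, the
degree of $\ov\cD$ on $\ov C$ is $\ov g-1+\ell$.

Let us first show that this degree is positive. Suppose not. If $\ell=0$,
then $\cO=\sEnd(\cD)=\ov\cO$, and so $\ov g=g\ge2$, a contradiction. So
$\ell=1$ and $\ov g=0$. Dually, $\cF$ contains an $\ov\cO$-module $\cN$ with
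$\cF/\cN$ of length 1, supported at $P$ say. As $\cF$ is faithful, $C$ is
smooth off $P$. Let $\fm$ be the maximal ideal of $\cO_P$, say
$\cF_P=\cN_P+kv$, and set
$$\mathfrak a:=\ov\cO_P\cap v^{-1}\cN_P.$$
Then $\fm\subset\mathfrak a$ and $1\notin\mathfrak a$. Also
$\mathfrak a\cF_P\subset\cN_P$, so $\mathfrak a\subset\cO_P$ by faithfulness.
Hence $\mathfrak a=\fm$, and $C$ is nearly normal. Now, $\ov\cO_P$ is a
principal ideal domain, and $\fm$ lies in each of its maximal ideals.
Comparing valuations, we get $v^{-1}\cN_P=\fm$. Hence $\cF_P=\cO_Pv$. Thus
$\cF$ is exceptional, a contradiction.

For each point $x\in\ov C$ lying over a singular point, set
$\cD^x:=\cD\cap\ov\cD(-x)$. As $\cD$ generates $\ov\cD$, we have
$\chi(\cD^x)=-1$. Let $Z$ be the set of $\cL$ such that
$h^0(\cD^x\ox\cL^{-1})>0$ for some $x$. It has codimension at least 2 by
Lemma~\ref{leHopf}.

Given $\cL\in\Theta(\cF)-Z$, the sheaf $\cD\ox\cL^{-1}$ has a nonzero section
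by duality. View it as a section of an invertible sheaf of positive degree
on $\ov C$. Then it has a zero $q$, and $q\in U$ since $\cL\notin Z$. So
$h^1(\cF\ox\cL(q))\ge1$. Hence $h^0(\cF\ox\cL(q))\ge2$, and the assertion
follows.
\end{proof}

\section{The inductive step}\label{scInd}

Keep the notation of the preceding sections. The main result of this section
is Proposition~\ref{prStep}, which performs the inductive step whenever the
invertible sheaves on $C_1$ do not correspond to exceptional sheaves on
$C_2$.

\begin{stp}\label{stInd}
Let $(\varphi,\psi)$ be an equivalence from $C_1$ to $C_2$. Assume that
$g\ge2$, that $C_1$ is singular, and that the group isomorphism of every
equivalence between curves of genus $g-1$ is geometric.

Fix a singular point $P\in C_1$, with maximal ideal $\fm$. Fix a partial
normalization $B$ of $C_1$, an isomorphism off $P$, such that $\fm$ is an
ideal of $\cO_{B,P}$ and
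$$\cO_{B,P}=\cO_{1,P}\oplus kz$$
for some $z$. Such a $B$ exists. Indeed, as $P$ is singular, the ring
$(\fm:\fm)$ is equal to $(\cO_{1,P}:\fm)$, so is larger than $\cO_{1,P}$.
Hence $(\fm:\fm)/\fm$ contains a nontrivial idempotent or a nonzero element
of square 0, and we may lift it to $z$.

Then $B$ has genus $g-1$. Set $Q:=\cO_{B,P}/\fm$ and $G:=K_B$. Then
$\dim Q=2$, and $G(k)=Q^*/k^*$ is a subset of the projective line of
1-dimensional subspaces of $Q$. Fix a coordinate on this line.

Lemma~\ref{lePart} provides an equivalence from $B$ to a partial
normalization $B'$ of $C_2$, and its group isomorphism is geometric.
Replacing $(\varphi,\psi)$ by its dual if necessary, assume the sign is $+1$.
Use the resulting isomorphism $B\to B'$ to identify $\ov C_1$ with $\ov C_2$.
Set $V:=U_1\cap U_2$, and fix $p_0\in V$. For $p\in U_2$, set
$$\alpha(p):=\varphi^{-1}\bigl(\cO_2(p-p_0)\bigr).$$
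For $p\in V$, both $\alpha(p)$ and $\cO_1(p-p_0)$ pull back to
$\cO_B(p-p_0)$. So there is a morphism $\gamma\colon V\to G$ such that
\begin{equation}\label{eqGamma}
\alpha(p)=\cO_1(p-p_0)\ox\gamma(p).
\end{equation}
If $\gamma$ is constant, then $\varphi$ is geometric by
Lemma~\ref{leAbel}(2).

Lastly, given a sheaf $\cE$ on $C_1$, let $\cE^+:=\cO_B\cE$, and let $\cE^-$
be the largest $\cO_B$-submodule of $\cE$. Then $\cE^+_P=\cE_P+z\cE_P$ and
$\cE^-_P=\{v\in\cE_P\mid zv\in\cE_P\}$. So multiplication by $z$ gives an
isomorphism $\cE/\cE^-\to\cE^+/\cE$. Suppose these two quotients have length
1. Then $\cE^+/\cE^-$ is a $Q$-module of dimension 2, generated by the line
$\cE/\cE^-$; so it is free of rank 1. Given $u\in G$, the sheaf $\cE\ox u$
lies between $\cE^-$ and $\cE^+$, and corresponds to the line
$u\cdot(\cE/\cE^-)$. Distinct $u$ give distinct lines.
\end{stp}

\begin{lem}\label{lePen}
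In Setup~\textup{\ref{stInd}}, assume $\gamma$ is nonconstant. Let
$\cF\in X_1$ be a faithful sheaf such that $\Theta(\cF)$ is nonempty,
$\cF^+/\cF$ has length $1$, and $\psi(\cF)$ is not exceptional. Then there
are a nonconstant rational function $w$, depending only on $\gamma$, and a
nonempty locally closed set $Y\subset J_1$ such that
$\dim(Y\cdot G)\ge g-1$ and such that the following hold for each
$\cM\in Y$, with $\cE:=\cF(p_0)\ox\cM$:
\begin{enumerate}
\item[(a)] the space $H^0(\cE^+)$ has a basis of the form $s,\ sw$;
\item[(b)] the natural map $\rho\colon H^0(\cE^+)\to\cE^+/\cE^-$ is bijective;
\item[(c)] for almost all $p\in V$, the section $\sigma_p:=s\cdot(w-w(p))$
lies in $\cE\ox\gamma(p)^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Form the closed set
$$Y':=\{\cM\in J_1\mid\cF\ox\cM\ox\alpha(p)^{-1}\in\Theta_1
\text{ for all }p\in V\}.$$
The sheaf $\psi(\cF)$ is faithful by Lemma~\ref{lePart}(1). Apply
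Proposition~\ref{prRul} to it, and pull back to $C_1$. Thus, for each $\cL$
in a dense open subset of $\Theta(\cF)$, there is a $q\in U_2$ with
$\cL\ox\alpha(q)\in Y'$. Hence $Y'$ is nonempty, and $\dim Y'\ge g-2$.

Given $\cM\in J_1$, set $\cE:=\cF(p_0)\ox\cM$. Then
$\cE^\pm=\cF^\pm(p_0)\ox\cM$; also, $\chi(\cE^+)=2$ and $\chi(\cE^-)=0$. By
Lemma~\ref{leHopf}, the $\cM$ with $h^0(\cE^+)\ge3$ or $h^0(\cE^-)\ge2$ form
a closed set of codimension at least 3. Let $Y$ be its complement in $Y'$.
Then $Y$ is nonempty, and $\dim Y\ge g-2$.

Fix $\cM\in Y$. Then $h^0(\cE^+)=2$, and $\rho\ne0$. For almost all $p$, the
sections of $\cE^+$ that vanish at $p$ form a line $\Sigma_p$, and
$p\mapsto\Sigma_p$ is the nonconstant map defined by the pencil
$H^0(\cE^+)$. Since $\cM\in Y'$, Equation~\eqref{eqGamma} shows that
$\cE(-p)\ox\gamma(p)^{-1}$ has a nonzero section. This section spans
$\Sigma_p$. Hence
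\begin{equation}\label{eqLine}
\Sigma_p\subset H^0(\cE\ox\gamma(p)^{-1})\quad\text{and}\quad
\rho(\Sigma_p)\subset\gamma(p)^{-1}\cdot(\cE/\cE^-).
\end{equation}

Suppose $\rho$ has rank 1. Then $\rho(\Sigma_p)$ is the image of $\rho$ for
almost all $p$. So $\gamma$ is constant by \eqref{eqLine}, contrary to
hypothesis. Thus (b) holds, and the second inclusion in \eqref{eqLine} is an
equality.

Let $w(p)$ be the coordinate of $\gamma(p)^{-1}$. By that equality, $w$ is,
at almost all points, a fractional linear transform of the ratio of two
basic sections of $\cE^+$. So $w$ is a nonconstant rational function, and
(a) holds. Then $\sigma_p$ spans $\Sigma_p$; so (c) holds.

Finally, suppose $\cM\ox u\in Y$ too, with $u\in G$. Replacing $\cE$ by
$\cE\ox u$ changes neither $\cE^\pm$ nor $\Sigma_p$. So the same equality
yields $u\cdot(\cE/\cE^-)=\cE/\cE^-$, whence $u=1$. Thus $Y\times G\to J_1$
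is injective, and so $\dim(Y\cdot G)\ge g-1$.
\end{proof}

\begin{prp}\label{prStep}
In Setup~\textup{\ref{stInd}}, let $\cF\in X_1$ be invertible. If
$\psi(\cF)$ is not exceptional, then $\varphi$ is geometric.
\end{prp}
\begin{proof}
We may assume $\gamma$ is nonconstant. Then Lemma~\ref{lePen} applies to
$\cF$; use its notation. Form these two sheaves on $B$:
$$\cN:=\cO_B+w\cO_B\quad\text{and}\quad\cI:=\cO_B\cap w^{-1}\cO_B.$$
There is an exact sequence $0\to\cI\to\cO_B^{\oplus2}\to\cN\to0$. So we may
set
$$d:=\chi(\cN)-\chi(\cO_B)=\chi(\cO_B)-\chi(\cI).$$

First, let us prove $d\le2$. Given $\cM\in Y$, the sheaf $\cE$ is
invertible, and both $s$ and $sw$ lie in $\cE^+$. So $s$ is a section of
$\cI\ox\cE$, a sheaf of Euler characteristic $2-d$. Now, the set of all
$\cM\in J_1$ with $h^0(\cI(p_0)\ox\cF\ox\cM)>0$ is stable under $G$, because
$\cI$ is an $\cO_B$-module. So it contains $Y\cdot G$, and has codimension at
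most 1. If $d\ge3$, then its codimension is at least $d-1\ge2$ by
Lemma~\ref{leHopf}. Thus $d\le2$.

Let $e$ be the degree of $w$ on $\ov C_1$; so $e=\deg\ov\cN$. At each
singular point of $B$, a general linear combination of $1$ and $w$ generates
$\ov\cN$. Hence $\cN$ contains an invertible $\cO_B$-module $\cN_0$ with
$\ov\cN_0=\ov\cN$. Then $d=e+\length(\cN/\cN_0)$. Thus $e\le2$, and if $e=2$,
then $\cN$ is invertible.

Fix $\cM\in Y$. As $\cE$ is invertible, $\cE^-_P=\fm\cE_P=\fm\cE^+_P$. So, by
(b), (c), and Nakayama's lemma, $\sigma_p$ generates $\cE\ox\gamma(p)^{-1}$ at
$P$ for almost all $p$. Hence, for $p$ and $q$ in a dense open subset of $V$,
\begin{equation}\label{eqRatio}
r:=\frac{w-w(p)}{w-w(q)}\quad\text{generates }\gamma(p)^{-1}\ox\gamma(q)
\text{ at }P.
\end{equation}
Off $P$, the latter sheaf is equal to $\cO_1$.

Suppose $e=2$. As $\cN$ is invertible, $w$ is a morphism $B\to\PP^1$. So,
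after we shrink the open set, $r$ is a unit at each singular point of $B$.
Let $\iota$ be the automorphism of $\ov C_1$ such that the fiber of $w$
through $p$ is $p+\iota p$; it is the identity if $w$ is inseparable. Then
\eqref{eqRatio} yields
$$\gamma(p)^{-1}\ox\gamma(q)=\cO_1(p+\iota p-q-\iota q).$$
So \eqref{eqGamma} yields
$\alpha(p)\ox\alpha(q)^{-1}=\cO_1(\iota p-\iota q)^{-1}$. Therefore $\varphi$
is geometric by Lemma~\ref{leAbel}(2), applied with the birational map
defined by $\iota$ and with $\varepsilon=-1$.

Finally, suppose $e=1$; we derive a contradiction. Now $\ov C_1=\PP^1$, with
coordinate $w$. By (b) and Nakayama's lemma, $s\cN_P=\cE^+_P$. So $\cN$ is
invertible at each point of $B$ over $P$, and the local ring of that point
contains $w$ or $w^{-1}$. Hence this ring dominates a local ring of $\PP^1$,
and so is equal to it. Thus $B$ is smooth over $P$.

Let $C_0$ be obtained from $C_1$ by normalizing every singular point but
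$P$. Then $C_0$ has genus 1. By \eqref{eqRatio}, the pullback of
$\gamma(p)^{-1}\ox\gamma(q)$ to $C_0$ is $\cO_{C_0}(p-q)$. So, by
\eqref{eqGamma}, the pullback of $\alpha(p)\ox\alpha(q)^{-1}$ is trivial. But
these sheaves generate $J_1$ by Lemma~\ref{leAbel}(1), applied to $C_2$. And
$J_1$ maps onto $J_{C_0}$, which has dimension 1. This is the desired
contradiction.
\end{proof}

\section{Nearly normal curves}\label{scNN}

Keep the notation of the preceding sections. Here we treat the case that
Proposition~\ref{prStep} leaves aside, and then prove the main result,
Theorem~\ref{thMain}.

Let $C$ be rational and nearly normal, with singular point $P$. Take a
coordinate $t$ on $\ov C=\PP^1$ that is finite over $P$. Then the maximal
ideal of $P$ is $D\ov\cO_P$ for a monic polynomial $D$ of degree $n:=g+1$.
Set $\Lambda:=k[t]/(D)$.

Given a subspace $T\subset\Lambda$ and an integer $m$, let $\cS(T,m)$ be the
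subsheaf of $\nu_*\cO_{\PP^1}(m\cdot\infty)$ of local sections whose class in
$\Lambda$ lies in $T$. Its global sections are the polynomials of degree at
most $m$ with class in $T$, and
$$\chi(\cS(T,m))=m+1-n+\dim T.$$
The invertible sheaves of degree $m$ are the $\cS(ku,m)$ with
$u\in\Lambda^*$. Tensoring with $\cS(ku,m')$ turns $\cS(T,m)$ into
$\cS(uT,m+m')$.

Suppose $T$ contains a unit. Then the sheaf $\cS(T,m)$ generates
$\nu_*\cO_{\PP^1}(m\cdot\infty)$ over $\ov\cO$. So it is invertible iff
$\dim T=1$. And it is faithful iff the only $\lambda\in\Lambda$ with
$\lambda T\subset T$ are the constants.

\begin{prp}\label{prNN}
Let $(\varphi,\psi)$ be an equivalence between two rational nearly normal
curves of genus $g\ge2$. Assume that the group isomorphism of every
equivalence between curves of genus $g-1$ is geometric. Then $\varphi$ is
geometric.
\end{prp}
\begin{proof}
Use the above notation for $C_1$. Take a root $b$ of $D$, and set
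$z:=D/(t-b)$. Then $kz$ is an ideal of $\Lambda$. So $z$ defines a curve $B$
as in Setup~\ref{stInd}; adopt that setup. The invertible sheaves form a
single orbit in $X_i$. So, by Proposition~\ref{prStep}, we may assume $\psi$
carries the orbit of invertible sheaves in $X_1$ onto that in $X_2$.

Suppose $g=2$. An effective Cartier divisor of degree 1 is a smooth point.
So the invertible sheaves in $\Theta_i$ are the $\cO_i(p)$ with $p\in U_i$.
Hence $\varphi$ is geometric by Corollary~\ref{coAbel}.

Suppose $g\ge3$; so $n\ge4$. It suffices to prove $\gamma$ is constant.
Suppose not. For $1\le j\le n-2$, set
$$T_j:=\langle1,t,\dotsc,t^j\rangle\quad\text{and}\quad
\cF_j:=\cS(T_j,\,n-2-j).$$
Then $\chi(\cF_j)=0$, and $1$ is a section of $\cF_j$. So $\Theta(\cF_j)$ is
nonempty. Next, suppose $\lambda T_j\subset T_j$. Then $\lambda$ is the class
of a polynomial of degree $i\le j$. If $i>0$, then $\lambda t^{j+1-i}$ has
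degree $j+1\le n-1$, so is not in $T_j$. Hence $\cF_j$ is faithful. It is not
invertible; so $\psi(\cF_j)$ is not invertible, and not exceptional.

Given $u\in\Lambda^*$, we have $zuT_j=kz$. Moreover, $z\notin uT_j$, since
$u^{-1}z$ is a nonzero scalar multiple of $z$, and $\deg z=n-1$. Hence
$$\cS(uT_j,m)^+=\cS(uT_j\oplus kz,\,m).$$
Thus Lemma~\ref{lePen} applies to each $\cF_j$, with the same function $w$.
Its sheaves $\cE$ are of the form $\cS(uT_j,\,n-1-j)$.

First, take $j=n-2$. Then $\cE^+=\nu_*\cO_{\PP^1}(\infty)$; so
$H^0(\cE^+)=\langle1,t\rangle$. Hence $w$ is a fractional linear transform of
$t$ by Lemma~\ref{lePen}(a).

Second, take $j=1$. By the above and Lemma~\ref{lePen}(a), the space
$H^0(\cE^+)$ has a basis of the form $s,\ st$. So both $u^{-1}s$ and
$u^{-1}st$ lie in $\langle1,t\rangle$ modulo $kz$. But $1,t,t^2$ are
independent in $\Lambda/kz=k[t]/(z)$, as $n-1\ge3$. Hence $u^{-1}s$ is a
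constant $c$ modulo $kz$. Since $(t-b)z=0$ in $\Lambda$, it follows that, in
$\Lambda$,
$$(t-b)s=cu(t-b)\in uT_1\quad\text{and}\quad z(t-b)s=0.$$
Thus $(t-b)s$ is a nonzero section of $\cE^-$, contrary to
Lemma~\ref{lePen}(b).
\end{proof}

\begin{thm}[Torelli's Theorem]\label{thMain}
Let $C_1$ and $C_2$ be complete integral curves over an algebraically closed
field, and $(\varphi,\psi)$ an equivalence from $C_1$ to $C_2$. Then there
are an isomorphism $f\colon C_1\to C_2$ and a sign $\varepsilon=\pm1$ such
that $\varphi(f^*\cL)=\cL^\varepsilon$ for all $\cL\in J_2$.
\end{thm}
\begin{proof}
The two curves have the same genus, $g=\dim J_i$; proceed by induction on
it. If $g=0$, then both are $\PP^1$, and the $J_i$ are trivial. If $g=1$,
then $A_i(U_i)$ is dense in $J_i$, and Corollary~\ref{coAbel} applies. So
assume $g\ge2$.

Suppose one curve is smooth. Then the $J_i$ are abelian varieties. So the
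affine group $K_{\ov C_i}$ is finite, and both curves are smooth. Moreover,
$\varphi$ carries the theta divisor of $J_1$ to a translate of that of $J_2$;
so it preserves the canonical polarizations. The strong form of the
classical theorem \cite[Thm.\,12.1]{Mi} now provides an isomorphism
$f\colon C_1\to C_2$ such that $A_2\circ f$ is a translate of
$(\varphi\circ A_1)^{\pm1}$. So $\varphi$ is geometric.

Suppose both curves are singular. If both are rational and nearly normal,
apply Proposition~\ref{prNN}. If not, then, after inverting the equivalence
if necessary, we may assume $C_2$ is not. Then no sheaf on $C_2$ is
exceptional, and Proposition~\ref{prStep} applies.
\end{proof}

\section{Invertible sheaves alone}\label{scInv}

Keep the notation of Section~\ref{scAbel}, and set
$\Theta^\circ:=\Theta\cap\Pic^{g-1}_C$. In this section, we ask whether $J$
and $\Theta^\circ$ determine a non-Gorenstein curve. Theorem~\ref{thInv}
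gives a positive answer in characteristic zero, with one class of curves
excluded. Example~\ref{egFold} shows that the exclusion cannot be dropped.

We use Andreotti's method \cite{An}, as do \cite{J} and \cite{APP}, but apply
it to Rosenlicht's canonical model. Assume $g\ge2$. The space $H^0(\omega)$
defines a nondegenerate map $\kappa\colon\ov C\to\PP^{g-1}$; its image $C'$ is
the \emph{canonical model}. Call $C$ hyperelliptic if it has a morphism of
degree 2 to $\PP^1$. We need the following facts from
\cite[\S2 and Thm.\,3.4]{KM}; the first two are due to Rosenlicht \cite{R}.
\begin{enumerate}
\item[(i)] A hyperelliptic curve is Gorenstein.
\item[(ii)] The map $\kappa$ is birational onto $C'$ iff $C$ is not
hyperelliptic.
\item[(iii)] If $C$ is not Gorenstein, then $\deg C'<2g-2$.
\item[(iv)] We have $\deg C'=g-1$ iff $C$ is hyperelliptic, or else rational
and nearly normal. Otherwise, $\deg C'\ge g$.
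\end{enumerate}

\begin{thm}\label{thInv}
Assume $k$ has characteristic $0$. Let $C_1$ be a non-Gorenstein curve that
is not both rational and nearly normal, and let $C_2$ be any curve. Let
$\varphi\colon J_1\to J_2$ be an isomorphism. Assume some
$\varphi$-equivariant bijection $\Pic^{g-1}_{C_1}\to\Pic^{g-1}_{C_2}$ carries
$\Theta_1^\circ$ onto $\Theta_2^\circ$. Then $\varphi$ is geometric, with sign
$+1$.
\end{thm}
\begin{proof}
Curves of genus at most 1 are Gorenstein; so $g\ge2$. Set $d:=\deg C_1'$.
Then $g\le d<2g-2$ by (i), (iii), and (iv). In particular, $g\ge3$.

Let $C$ be either curve. Its $\Theta^\circ$ has pure dimension $g-1$. By
Lemma~\ref{leHopf}, the $\cL\in\Theta^\circ$ with a nonzero section vanishing
at a singular point form a set of smaller dimension, and so do those with
$h^0(\cL)\ge2$. Hence $E\mapsto\cO(E)$ is a birational map from the symmetric
product $U^{(g-1)}$ to $\Theta^\circ$.

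View $\PP^{g-1}$ as the space of lines in the tangent space of $J$. The
differential of the Abel map is then $\kappa$. For a general $E$, the set
$\kappa(E)$ spans a hyperplane, as $h^0(\omega(-E))=1$. So this hyperplane is
the image of $\cO(E)$ under the Gauss map of $\Theta^\circ$. Let $H$ be the
generic hyperplane, and $F$ its field of definition, the function field of
the dual projective space. Then the generic fiber of the Gauss map consists
of the $(g-1)$-element subsets of $\kappa^{-1}H$ whose images span $H$.

Hence $k(\Theta^\circ)$ lies in the splitting field $\widetilde F$ of
$\kappa^{-1}H$ over $F$. The extension $\widetilde F/F$ can ramify only along
the dual hypersurface of $C'$ and along finitely many hyperplanes, which
correspond to the points where the differential of $\kappa$ vanishes. By
biduality, the dual hypersurface is not a hyperplane, and it determines $C'$.

For $C_1$, the map $\kappa$ is birational by (i) and (ii). So the Galois
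group of $\widetilde F/F$ is the symmetric group $S_d$, the inertia along the
dual hypersurface is a transposition, and any $g-1$ points of $H\cap C_1'$
span $H$; see \cite[Ch.\,III, \S1]{ACGH}. Since $0<g-1<d$, the group $S_d$
acts faithfully on the $(g-1)$-element subsets. So $\widetilde F$ is the
Galois closure of $k(\Theta_1^\circ)$ over $F$. Hence $k(\Theta_1^\circ)$ does
ramify along the dual hypersurface.

Use the differential of $\varphi$ to identify the two projective spaces. The
given bijection is an isomorphism of torsors; so it induces an
$F$-isomorphism between $k(\Theta_1^\circ)$ and $k(\Theta_2^\circ)$. Comparing
ramification, we get $C_1'=C_2'$. So $C_2$ is not hyperelliptic by (iv), and
(ii) identifies $\ov C_1$ with $\ov C_2$.

The $F$-isomorphism now amounts to an $S_d$-equivariant permutation of the
$(g-1)$-element subsets of $H\cap C_1'$. It sends a subset $E$ to one fixed by
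the stabilizer of $E$, so to $E$ or to its complement. The complement has the
wrong size, as $d<2g-2$. Hence the given bijection sends $\cO_1(E)$ to
$\cO_2(E)$ for a general $E$, so for every effective $E$ of degree $g-1$ on
$U_1\cap U_2$. Varying one point of $E$, we obtain the hypothesis of
Lemma~\ref{leAbel}(2) with $\varepsilon=1$.
\end{proof}

\begin{eg}\label{egFold}
In the notation of Section~\ref{scNN}, take $D$ with $n\ge4$ distinct roots
$b_1,\dotsc,b_n$; the characteristic is arbitrary. Then $\Lambda=k^n$ and
$J=\mathbb G_m^n/\mathbb G_m$. The curve $C$ determines the set of roots up to
an automorphism of $\PP^1$; so these curves have $n-3$ moduli.

The sheaves $\cS(ku,\,n-2)$ form a flat family over $\PP^{n-1}\ni u$, on which
$J$ acts by scaling the coordinates. The invertible sheaves of degree $g-1$
correspond to the open torus; so the family consists of them and all their
limits. If $u$ has support $I$, then the sheaf is the direct image of an
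invertible sheaf on the curve obtained by gluing just the $b_i$ with
$i\in I$. So, by Lemma~\ref{lePart}(1), the members of the family are pairwise
nonisomorphic, except that the $n$ coordinate points all give
$\nu_*\cO_{\PP^1}(-1)$.

By Lagrange interpolation, $\cS(ku,\,n-2)$ has a nonzero section iff
$$\textstyle\sum_i u_i/D'(b_i)=0,$$
where $D'$ is the derivative. A translation turns this equation into
$\sum_iu_i=0$. Thus the closure of $\Pic^{g-1}_C$ in $X$, viewed as a set with
its $J$-action and its theta locus, does not depend on the $b_i$. By
Theorem~\ref{thMain}, the remaining sheaves in $X$ recover all $n-3$ moduli.
\end{eg}

\end{document}
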